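# On Information Causality and Covert Post-Quantum Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the search for a physical principle behind quantum nonlocality, we study which bipartite no-signaling boxes obey information causality. When each party has two binary measurements, we settle whether the principle singles out quantum correlations: we exhibit post-quantum boxes that obey it in both directions, for all wirings, and in the presence of entanglement and feedback. When the alphabets are arbitrary, we show that every post-quantum box can be converted, with one entangled pair, shared randomness and no communication, into a post-quantum box that obeys the principle. Both results use the mechanism of covert sensing, in which a weak signal has a linear effect and only a quadratic visibility.

## I. Introduction

The absence of signaling permits correlations stronger than those of quantum theory [1], and much effort has gone into finding a principle that excludes them. A leading candidate is *information causality* (IC) [2], which states that a message of $m$ bits gives its receiver access to at most $m$ bits of the sender's data. IC implies Tsirelson's bound, and whether it recovers the whole quantum set has been asked since 2009, beginning with the simplest Bell scenario of two binary measurements per party [3]. The principle was later strengthened to noisy channels [4] and correlated data [5]. Gachechiladze and Miklin [6] proved that the strengthened form recovers exactly the quantum boxes with unbiased outputs in the simplest scenario, and noted that its full power there remains unknown.

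On the negative side, no bipartite principle captures tripartite quantum correlations [7]. The closest work to ours is that of Pompili and Weilenmann [8], who constructed post-quantum bipartite boxes that obey IC with *three* binary measurements per party. IC nevertheless excludes boxes that other tests accept. It is violated within the almost quantum set [9], [10] and within every level of the Navascués–Pironio–Acín (NPA) hierarchy [11], [12]. To our knowledge, two questions have therefore remained open. Does IC single out the quantum set in the simplest scenario? Can it do so in general when combined with another principle?

We approach both questions through covert sensing. Tahmasbi and Bloch [13] exploit the fact that a probe sent with small probability $\alpha$ benefits its user linearly in $\alpha$, whereas an observer's relative entropy grows only as $\frac12\alpha^2\eta$ for an explicit coefficient $\eta$. Even a perfectly informative probe can then be concealed by using it rarely. Here the signal to conceal is a departure from quantum theory, and the observer is the receiver in an IC protocol. To compare observers through $\eta$, we adapt the variance-dominating signed lifts that Zhu and Wang [14] introduced to prove that certain capacities vanish. See also [15], and [16] for the classical theory.

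Our contributions are the following. i) In the simplest scenario, at distance $\delta$ from Tsirelson's bound, IC tolerates an output bias of order $\sqrt\delta$ along a family of boxes for which quantum theory tolerates only order $\delta$. ii) Every post-quantum box can be hidden inside a post-quantum box that obeys IC. Hence the first question has a negative answer, and so does the second for every principle that is stable under entanglement-assisted local operations and is not already sufficient by itself.

Sections II and III set up the notation and the problem. Section IV states the results and Section V proves them, with three lemmas left to the appendices.

## II. Notation

Alphabets are finite and logarithms are natural. Quantum systems are finite-dimensional, except in the definition of a quantum box. We write $H$ for entropy and $I$ for mutual information, and treat classical variables as diagonal registers.

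Let $\omega$ be a state with nonzero eigenvalues $\lambda_i$. Let $\Delta$ be Hermitian with $\operatorname{supp}\Delta\subset\operatorname{supp}\omega$ and with entries $\Delta_{ij}$ in an eigenbasis of $\omega$. We set
$$\eta_\omega(\Delta)\triangleq\sum_{i,j}\frac{\log\lambda_i-\log\lambda_j}{\lambda_i-\lambda_j}\,|\Delta_{ij}|^2,$$
where the ratio is $1/\lambda_i$ if $\lambda_i=\lambda_j$. The coefficient $\eta(\rho\|\omega)$ of [13] is $\eta_\omega(\rho-\omega)$.

With the Pauli matrices $\mathsf X,\mathsf Z$, let $\sigma(\theta)\triangleq\cos\theta\,\mathsf Z+\sin\theta\,\mathsf X$ and $\Pi(\theta)\triangleq(\mathbf 1+\sigma(\theta))/2$. The state $|\Phi\rangle\triangleq(|00\rangle+|11\rangle)/\sqrt2$ satisfies
$$\langle\Phi|\Pi(\theta)\otimes\Pi(\theta')|\Phi\rangle=\tfrac12\operatorname{tr}\big(\Pi(\theta)\Pi(\theta')\big)=\tfrac12\cos^2\tfrac{\theta-\theta'}2 .$$

## III. Problem formulation

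A *box* is a conditional distribution $P(a,b|x,y)$ whose marginals $P(a|x)$ and $P(b|y)$ do not depend on the other input. Alice and Bob may each query a copy once. The first to do so gets an answer from the marginal, and the second from the conditional distribution.

A box is *quantum* if $P(a,b|x,y)=\langle\psi|E_{a|x}F_{b|y}|\psi\rangle$ for a unit vector and POVMs on some Hilbert space, with every $E_{a|x}$ commuting with every $F_{b|y}$. Otherwise it is *post-quantum*. The quantum boxes form a closed set, and the measurements may be taken projective [11], [17].

Consider the algebra generated by formal projective measurements with these commutation relations. A box lies in the NPA set $\mathcal Q_k$ if some Hermitian linear functional $L$ satisfies $L(\mathbf 1)=1$, $L(E_{a|x}F_{b|y})=P(a,b|x,y)$, and $L(f^\dagger f)\ge0$ for all $f$ of degree at most $k$. It is *almost quantum* [9] if positivity is required only for $f$ in the span of $\mathbf 1$, $E_{a|x}$, $F_{b|y}$ and $E_{a|x}F_{b|y}$.

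In an IC protocol, Alice holds a copy of data $U=(U_1,\dots,U_N)$ with an arbitrary joint distribution. The parties share finitely many independent boxes and a quantum state, all independent of $U$. They perform a finite sequence of steps of the following types.

1. A party applies a quantum channel to its own registers, or Bob hands a register to Alice.
2. According to the value of one of her classical registers, Alice queries a given box with some input or leaves it alone.
3. Bob does the same.
4. Alice feeds a classical register $W_r$ into a classical channel, whose output $W_r'$ goes to Bob.

Bob then learns an index $i$ and continues alone, with local channels and queries, to produce a classical variable $V_i$. Adaptive wirings are special cases of such protocols.

**Definition 1.** A family of boxes *obeys IC* if every protocol that uses copies of its members, each in either orientation, satisfies
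$$\sum_{i=1}^N I(U_i;V_i|U_1,\dots,U_{i-1})\le\sum_r I(W_r;W_r').\tag{1}$$

**Remark 1.** For independent data and one noiseless message, (1) implies the original principle of [2]. It also contains the versions of [4]–[6]. Allowing entanglement and free feedback only makes IC harder to obey.

## IV. Main results

### A. Mean-square models

We first give a single-copy condition that controls all protocols.

**Definition 2.** A *mean-square model* of $P$ consists of positive operators $\rho_{a|x}$ and Hermitian operators $M_{b|y}$ on a quantum system, with the following properties.

1. $\rho\triangleq\sum_a\rho_{a|x}$ is a state independent of $x$, and $\sum_bM_{b|y}=\mathbf 1$.
2. $P(a,b|x,y)=\operatorname{tr}(\rho_{a|x}M_{b|y})$.
3. For all $a,x,y$ and all complex numbers $z_b$, the operator $M(z)\triangleq\sum_bz_bM_{b|y}$ satisfies
$$\operatorname{tr}\big(\rho_{a|x}M(z)^\dagger M(z)\big)\le\sum_b|z_b|^2P(a,b|x,y).\tag{2}$$

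Let $\mathcal M$ be the family of boxes that have such a model in both orientations.

The operators $M_{b|y}$ need not be positive, so they need not form a measurement.

**Theorem 1.** *The family $\mathcal M$ obeys IC.*

### B. The simplest Bell scenario: a square-root law

For $x,y\in\{0,1\}$ and $a,b\in\{\pm1\}$, define
$$P_{v,t}(a,b|x,y)\triangleq\frac14\Big(1+t\,b\,\mathbb 1\{y=0\}+(-1)^{xy}ab\,\frac v{\sqrt2}\Big),$$
where $0<v\le1$ and $0\le t\le1-v/\sqrt2$. This box has CHSH value $2\sqrt2\,v$, and one of Bob's outputs has bias $t$.

#### 1) Achievability

**Theorem 2.** *If $v^2+4t^2\le1$, then $P_{v,t}\in\mathcal M$.*

#### 2) Converse

The first and third of the following bounds are consequences of [18] and [6], respectively.

**Proposition 1.**
1. *If $P_{v,t}$ is quantum, then $t\le(2+\sqrt2)(1-v)$.*
2. *If $P_{v,t}$ is almost quantum, then $t\le4(1-v)$.*
3. *If $P_{v,t}$ obeys IC, then $t^2\le2(1-v^2)$.*

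The largest bias allowed by IC is therefore $\Theta(\sqrt{1-v})$ as $v\to1$, although we do not determine the exact constant. Comparing it with the linear bounds answers the first question.

**Theorem 3.** *The box $P_{0.99,\,0.07}$ obeys IC and is not almost quantum. The box $P_{0.99,\,0.035}$ obeys IC, is almost quantum, and is not quantum.*

**Remark 2.** Repeating inputs and leaving outputs unused carries these examples into every larger bipartite scenario. Moreover, almost quantum boxes satisfy nontrivial communication complexity, no advantage for nonlocal computation, macroscopic locality and local orthogonality [9]. The second box thus passes these four tests and IC simultaneously.

### C. Arbitrary boxes: the power of rare use

**Theorem 4.** *From one copy of any post-quantum box $P$, one copy of $|\Phi\rangle$ and shared randomness, Alice and Bob can produce without communication a post-quantum box $\widetilde P\in\mathcal M$.*

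Call a class of boxes, with arbitrary alphabets, *stable* if it contains every box that can be produced without communication from one of its members and shared entanglement.

**Corollary 1.** *A stable class that contains a post-quantum box also contains a post-quantum box that obeys IC. Moreover, every $\mathcal Q_k$ contains a post-quantum box that obeys IC.*

Thus, if a stable principle and IC together exclude all post-quantum boxes, that principle already does so alone.

## V. Proofs

### A. Proof of Theorem 1

The next lemma shows that Bob learns no more from an answer than from the quantum system of the model, even if no measurement of that system produces the answer.

**Lemma 1.** *Let $\{\rho_s\}$ be states on a system $Q$, and let $\{M_b\}$ be Hermitian operators summing to $\mathbf 1$. Suppose that each $p_s(b)\triangleq\operatorname{tr}(\rho_sM_b)$ is a probability distribution, and that*
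$$\operatorname{tr}\big(\rho_sM(z)^\dagger M(z)\big)\le\sum_b|z_b|^2p_s(b)\quad\text{for all } s,z.$$
*Let classical registers $U,S$ and a quantum register $R$ be in any joint state. If $Q$ is prepared in $\rho_S$ and $B$ is drawn from $p_S$, then $I(U;RB)\le I(U;RQ)$.*

*Proof.* See Appendix A. ∎

Fix a protocol and a model for each box in the orientation in which it is used. Let $S_j$ be a classical register, held by neither party, that records the queries and answers of box $j$ so far.

For the analysis only, at each time we prepare from $S_j$ a system $Q_j$. Its state is $\rho_{a|x}/P(a|x)$ if Alice alone has queried box $j$, with input $x$ and answer $a$. In every other case its state is $\rho$. Let $R$ comprise Bob's registers, and define
$$\Psi\triangleq I(U;R\mathbf Q),\qquad \mathbf Q\triangleq(Q_j)_j .$$
Initially $\Psi=0$. We examine each type of step.

*Type 1.* Alice's operations leave the state of $UR\mathbf Q$ unchanged, and Bob's are channels on $R$. Hence $\Psi$ does not increase.

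*Type 2.* Condition on Alice's control register and on all the $S_j$. Her answer is then independent of $UR$. If Bob has already queried the box, $Q_j$ remains in the state $\rho$. Otherwise its new state, averaged over the answer, is $\sum_a\rho_{a|x}=\rho$. In both cases the state of $UR\mathbf Q$ is unchanged.

*Type 3.* Condition on Bob's control register $C$, which is part of $R$, and suppose it prescribes input $y$ to box $j$. Depending on $S_j$, the state of $Q_j$ is $\rho$ or some $\rho_{a|x}/P(a|x)$. In either case, the probability of answer $b$ is the expectation of $M_{b|y}$ in that state.

These states satisfy the hypothesis of Lemma 1, by (2) and by its sum over $a$. We apply the lemma with $R$ and the other systems $Q_{j'}$ as side information. After the query, $Q_j$ is in the fixed state $\rho$ and contributes nothing. Hence $I(U;R\mathbf Q|C)$ does not increase, while $I(U;C)$ is unchanged.

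*Type 4.* The increase in $\Psi$ is
$$I(U;W_r'|R\mathbf Q)\le I(UR\mathbf QW_r;W_r')=I(W_r;W_r').$$

Now let $R\mathbf Q$ denote the registers just before Bob learns $i$, and write $U^{i-1}\triangleq(U_1,\dots,U_{i-1})$. Then
$$\sum_iI(U_i;V_i|U^{i-1})\overset{(a)}\le\sum_iI(U_i;R\mathbf Q|U^{i-1})\overset{(b)}=\Psi\le\sum_rI(W_r;W_r'),$$
where $(a)$ follows from the arguments for types 1 and 3, applied to $U_i$ conditionally on $U^{i-1}$, and $(b)$ is the chain rule, used as in [2]. ∎

### B. Proof of Theorem 2

We use three elementary facts about models.

First, a box obtained from a finite-dimensional bipartite state and local POVMs has a model. Take Bob's unnormalized conditional states and his POVMs. Then (2) holds because
$$\sum_b|z_b|^2M_{b|y}-M(z)^\dagger M(z)=\sum_b(z_b-M(z))^\dagger M_{b|y}(z_b-M(z))\ge0 .$$

Second, a mixture of boxes with models has a model, given by a weighted direct sum.

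Third, if $b\in\{\pm1\}$ and $M_{b|y}=(\mathbf 1+bB_y)/2$, then expanding both sides shows that (2) is equivalent to
$$\operatorname{tr}(\rho_{a|x}B_y^2)\le\operatorname{tr}\rho_{a|x}.\tag{3}$$

The next lemma shows that a bias has only a quadratic cost.

**Lemma 2.** *Suppose that Alice's outputs are unbiased, Bob's have means $t_0,t_1$, and the correlators are $(-1)^{xy}c$. If $c^2+t_y^2\le\frac12$ for both $y$, the box has a mean-square model.*

*Proof.* Let the system be a pair of independent uniform signs $(\lambda_0,\lambda_1)$, and let $\rho_{a|x}$ be their distribution restricted to $\{\lambda_x=a\}$. Define the diagonal operators
$$B_y\triangleq\begin{cases}2c\lambda_0&\text{if }\lambda_0=(-1)^y\lambda_1,\\ 2t_y&\text{otherwise.}\end{cases}$$
Given $\lambda_x=a$, the two cases are equally likely. The conditional mean of $B_y$ is therefore $(-1)^{xy}ca+t_y$, as required. Its conditional second moment is $2c^2+2t_y^2\le1$, which gives (3). ∎

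Set $c\triangleq v/\sqrt2$. Since $v^2+2t^2\le1$, Lemma 2 gives a model of $P_{v,t}$ with Bob as receiver.

For the other orientation, let $m\triangleq2t$ and $s\triangleq\sqrt{1-m^2}$, so that $s\ge v$. Write $P_{v,t}=\frac12(P'+P'')$, where both boxes have correlators $(-1)^{xy}c$ and the following output means.

| | Alice, either input | Bob, $y=0$ | Bob, $y=1$ |
|---|---|---|---|
| $P'$ | $cm$ | $m$ | $0$ |
| $P''$ | $-cm$ | $0$ | $0$ |

The box $P'$ is quantum. Take the state $\sqrt{(1+m)/2}\,|00\rangle+\sqrt{(1-m)/2}\,|11\rangle$, and let Bob measure $\mathsf Z$ or $\mathsf X$. Let Alice use the POVM $(\mathbf 1\pm A_x)/2$ with $A_x=c\,\mathsf Z+(-1)^x(c/s)\mathsf X$. This is valid because $\|A_x\|^2=v^2/2+v^2/(2s^2)\le1$.

For $P''$, we have $c^2+c^2m^2\le(1-m^4)/2\le\frac12$. This gives $c+cm\le1$, so $P''$ is a box, and Lemma 2 applies with the parties exchanged. The mixture therefore has a model with Alice as receiver. ∎

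### C. Proofs of Proposition 1 and Theorem 3

Let $A_x,B_y$ now be the formal observables, with $A_x^2=B_y^2=\mathbf 1$. Define
$$C_y\triangleq\frac{A_0+(-1)^yA_1}{\sqrt2},\qquad D_y\triangleq C_y-B_y,\qquad G\triangleq C_0B_0+C_1B_1,$$
$$K_0\triangleq C_0B_0-C_1B_1,\qquad K_1\triangleq C_1B_0+C_0B_1 .$$
For $P_{v,t}$ we have $\langle G\rangle=2v$ and $\langle B_0-C_0\rangle=t$.

*Item 1.* Barizien and Bancal [18] prove, by a sum of squares in this algebra, that quantum boxes satisfy
$$\tfrac12\langle G\rangle\pm\big(1-\tfrac1{\sqrt2}\big)\langle C_0-B_0\rangle\le1 .$$
Substitution gives the claim.

*Item 2.* A numerical certificate with a weaker constant is reported in [18]. We give an exact one. From $C_0^2+C_1^2=2$ and $C_0C_1=-C_1C_0$, we obtain
$$\sum_yD_y^2=4-2G,\qquad\sum_yK_y^2=8-2G^2,\qquad\sum_y(D_yK_y+K_yD_y)=4(B_0-C_0).\tag{4}$$
Consequently,
$$\sum_y(2D_y-K_y)^2+2(2-G)^2=32-16G-8(B_0-C_0).$$
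Each squared operator is Hermitian and lies in the almost quantum span. Hence $32-32v-8t\ge0$.

*Item 3.* By [6, Th. 1], inequality (1) implies
$$\Big|\sum_{x,y}(-1)^{xy}\arcsin r_{xy}\Big|\le\pi,$$
where $r_{xy}$ is the correlation coefficient of the outputs for inputs $x,y$. Here $r_{x0}=c/\sqrt{1-t^2}$ and $r_{x1}=(-1)^xc$, with $c=v/\sqrt2$. It follows that $c^2/(1-t^2)+c^2\le1$, so $t^2\le2(1-v^2)/(2-v^2)\le2(1-v^2)$. ∎

Both boxes of Theorem 3 obey IC by Theorems 1 and 2, since $0.99^2+4\cdot0.07^2=0.9997$. The first violates item 2. The second violates item 1, since $3.5>2+\sqrt2$. The following lemma completes the proof of Theorem 3.

**Lemma 3.** *The box $P_{0.99,\,0.035}$ is almost quantum.*

*Proof.* See Appendix B. ∎

### D. Proofs of Theorem 4 and Corollary 1

The proof of Theorem 4 has three steps.

1. We define a box $\widetilde P$ that calls $P$ only on a rare event.
2. We build a model of $\widetilde P$ whose first moments are linear, and whose second moments are quadratic, in the probability of that event.
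3. We show that a quantum realization of $\widetilde P$ would yield one of $P$.

*Proof of step 1.* Since the quantum set is closed, we may mix $P$ with a little uniform noise and keep it post-quantum. We thus assume that all entries of $P$ are at least some $\mu>0$. Let $d\ge2$ bound the sizes of its four alphabets, and set
$$\gamma\triangleq\sin^2\frac\pi{32},\qquad p\triangleq\frac{\mu\gamma}{d^3},\qquad\epsilon\triangleq\arcsin\sqrt p,$$
$$\Pi_A\triangleq\Pi\Big(\frac\pi8+\epsilon\Big),\qquad\Pi_B\triangleq\Pi\Big(\frac{9\pi}8-\epsilon\Big).$$
Then $\operatorname{tr}(\Pi_A\Pi_B)=p$. Both angles are at least $\pi/16$ away from every multiple of $\pi/4$, so
$$\operatorname{tr}\big(\Pi_A\Pi(k\pi/4)\big)\ge\gamma,\qquad\operatorname{tr}\big(\Pi_B\Pi(k\pi/4)\big)\ge\gamma\qquad\text{for all }k\in\mathbb Z.\tag{5}$$

The parties share $|\Phi\rangle$ and a bit $f$ that equals $1$ with probability $p$. Each party has its original inputs and two new *test* inputs.

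- On a test input, Alice measures $\sigma(0)$ or $\sigma(\pi/2)$, and Bob measures $\sigma(\pi/4)$ or $\sigma(-\pi/4)$.
- On an original input $x$, Alice measures $\{\Pi_A,\mathbf 1-\Pi_A\}$. If she obtains $\Pi_A$ and $f=1$, she queries $P$ with $x$ and outputs the answer. Otherwise she outputs $\perp$. Bob does likewise with $\Pi_B$.

This defines $\widetilde P$. For original inputs and $a,b\ne\perp$,
$$\widetilde P(a,b|x,y)=\frac{p^2}2P(a,b|x,y),\qquad\widetilde P(a|x)=\frac p2P(a|x),\qquad\widetilde P(b|y)=\frac p2P(b|y).\tag{6}$$
If one party instead uses a test input and obtains the outcome with projector $\Pi$, the joint probability is
$$\frac p2P(a|x)\operatorname{tr}(\Pi_A\Pi)\qquad\text{or}\qquad\frac p2P(b|y)\operatorname{tr}(\Pi_B\Pi).\tag{7}$$

*Proof of step 2.* Let $\mathcal X$ be Alice's original input alphabet. Let $\lambda=(\lambda_x)_{x\in\mathcal X}$ have independent entries $\lambda_x\sim P(\cdot|x)$, independent of $f$. As in local models with signed probabilities [19], set
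$$g_{b|y}(\lambda)\triangleq\sum_{x\in\mathcal X}P(b|\lambda_x,x,y)-(|\mathcal X|-1)P(b|y).$$
Then $|g_{b|y}|\le d$, and no-signaling gives $\mathbb E[g_{b|y}|\lambda_x=a]=P(b|a,x,y)$.

The system of the model is a qubit together with the classical pair $(f,\lambda)$. In its state $\rho$, the qubit is maximally mixed and independent of $(f,\lambda)$. To each of Alice's outcomes we assign the operator $\rho E$, where the projector $E$ is as follows.

- For a test outcome, $E$ is its qubit projector.
- For an original input $x$ and $a\ne\perp$, $E=f\,\mathbb 1\{\lambda_x=a\}\Pi_A$.
- For the outcome $\perp$, $E=\mathbf 1-f\Pi_A$.

These projectors commute with $\rho$ and sum to $\mathbf 1$ for each input.

For Bob's test inputs we use his actual projectors, which satisfy (2). For an original input $y$ and $b\ne\perp$, define
$$M_{b|y}\triangleq p\,f\,g_{b|y}(\lambda)\,\Pi_A+\frac p{1-p}(1-f)\,P(b|y)\,(\Pi_B-p\Pi_A),$$
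and let $M_{\perp|y}\triangleq\mathbf 1-\sum_{b\ne\perp}M_{b|y}$.

The average of $M_{b|y}$ over $(f,\lambda)$ is $pP(b|y)\Pi_B$, and that of $f\,\mathbb 1\{\lambda_x=a\}\Pi_A$ is $pP(a|x)\Pi_A$. This reproduces (7) and the marginals in (6). The conditional mean of $g_{b|y}$ gives the joint probability in (6). Pairs of test inputs are reproduced directly, and the entries involving $\perp$ follow by subtraction.

It remains to check (2) for an original input $y$. For $b\neq\perp$, we have $\|M_{b|y}\|\le pd$, because $\|\Pi_B-p\Pi_A\|\le1$ and $p\le\frac12$. Given Alice's outcome, the probability of $b$ is, in the three cases above,
$$pP(b|y)\operatorname{tr}(\Pi_B\Pi),\qquad pP(b|a,x,y),\qquad pP(b|y)\frac{1-p}{2-p}.$$
Using (5) in the first case, each of these is at least $p\mu\gamma$.

Adding a constant to all the $z_b$ changes both sides of (2) equally, so we may take $z_\perp=0$. For any of the normalized conditional states $\rho'$,
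$$\operatorname{tr}\big(\rho'M(z)^\dagger M(z)\big)\overset{(a)}\le d^3p^2\sum_b|z_b|^2\overset{(b)}=p\mu\gamma\sum_b|z_b|^2\le\sum_b|z_b|^2\operatorname{tr}(\rho'M_{b|y}),$$
where $(a)$ follows from the norm bound and the Cauchy–Schwarz inequality, and $(b)$ from the choice of $p$. The same argument applies with the parties exchanged. Hence $\widetilde P\in\mathcal M$.

*Proof of step 3.* This is the content of the next lemma, which concludes the proof of Theorem 4.

**Lemma 4.** *If $\widetilde P$ is quantum, then $P$ is quantum.*

*Proof.* See Appendix C. ∎

The first claim of Corollary 1 follows from Theorems 1 and 4. For the second, every $\mathcal Q_k$ contains a post-quantum box $P$ [20]. Let $L$ be its functional, and let $|\phi\rangle$ represent $|\Phi\rangle$ together with the shared randomness.

The measurements of $\widetilde P$ are projectors of degree at most one in the generators of $P$, with coefficients that act on $|\phi\rangle$. A polynomial of degree at most $k$ in them has the form $h=\sum_wX_w\otimes w$, over words $w$ of length at most $k$. The product of the state $|\phi\rangle$ and $L$ assigns to $h^\dagger h$ the value
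$$\sum_{w,w'}\langle\phi|X_w^\dagger X_{w'}|\phi\rangle\,L(w^\dagger w'),$$
which is nonnegative by the Schur product theorem. Hence $\widetilde P\in\mathcal Q_k$. ∎

## Appendix A: Proof of Lemma 1

We combine the expansion of [13] with the lifting argument of [14]. For a family $\tau=(\tau_s)$ of positive operators on $R$ with total trace one, set
$$\omega(\tau)\triangleq\sum_s\tau_s\otimes\rho_s,\qquad\omega'(\tau)\triangleq\sum_{s,b}p_s(b)\,\tau_s\otimes|b\rangle\langle b|,$$
and $h(\tau)\triangleq H(\omega(\tau))-H(\omega'(\tau))$. If $\tau^u$ describes $RS$ given $U=u$, then
$$I(U;RQ)-I(U;RB)=h(\mathbb E\,\tau^U)-\mathbb E\,h(\tau^U).$$
It therefore suffices to prove that $h$ is concave.

Fix an interior point $\tau$ of a segment with direction $\delta$. Write $\omega,\omega'$ for the states at $\tau$, and $\Delta\triangleq\omega(\delta)$, $\Delta'\triangleq\omega'(\delta)$. The supports of the states are constant inside the segment and contain those of $\Delta$ and $\Delta'$, so $h$ is smooth there.

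Applied on the support of $\omega$, [13, Lemma 5] gives
$$\mathbb D(\omega+\alpha\Delta\|\omega)=\tfrac12\alpha^2\eta_\omega(\Delta)+O(\alpha^3).$$
This relative entropy differs from $-H(\omega+\alpha\Delta)$ by an affine function of $\alpha$. The second derivative of $h$ along the segment is thus $\eta_{\omega'}(\Delta')-\eta_\omega(\Delta)$, and we must show that it is nonpositive.

We use the identity
$$\frac{\log\lambda-\log\lambda'}{\lambda-\lambda'}=\int_0^1\frac{d\beta}{\beta\lambda+(1-\beta)\lambda'}.$$
Completing the square in each matrix entry then gives
$$\eta_\omega(\Delta)=\int_0^1\max_Z\Big[2\operatorname{Re}\operatorname{tr}(Z^\dagger\Delta)-\beta\operatorname{tr}(\omega ZZ^\dagger)-(1-\beta)\operatorname{tr}(\omega Z^\dagger Z)\Big]d\beta.\tag{8}$$

Fix $\beta\in(0,1)$. Since $\omega'$ and $\Delta'$ are block diagonal in $b$, their maximum in (8) is attained at some $Z'=\sum_bZ_b\otimes|b\rangle\langle b|$. Put $Z\triangleq\sum_bZ_b\otimes M_b$. Then $\operatorname{tr}(Z^\dagger\Delta)=\operatorname{tr}(Z'^\dagger\Delta')$, and
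$$\operatorname{tr}(\omega'Z'^\dagger Z')-\operatorname{tr}(\omega Z^\dagger Z)=\sum_s\sum_{b,b'}\operatorname{tr}(\tau_sZ_b^\dagger Z_{b'})\Big[\mathbb 1\{b=b'\}p_s(b)-\operatorname{tr}(\rho_sM_bM_{b'})\Big].$$
For each $s$, the first factor is a Gram matrix in $(b,b')$, and the second is positive semidefinite by hypothesis. The sum is nonnegative by the Schur product theorem. Replacing $Z_b$ with $Z_b^\dagger$ gives the same conclusion for $ZZ^\dagger$.

Thus $Z$ achieves at least the value of $Z'$ in (8). Integrating over $\beta$ yields $\eta_\omega(\Delta)\ge\eta_{\omega'}(\Delta')$. ∎

## Appendix B: Proof of Lemma 3

We keep the notation of Section V-C, with $v=0.99$ and $t=0.035$. Define
$$S_A\triangleq C_0^2-\mathbf 1,\quad J_A\triangleq C_0C_1,\quad S_B\triangleq\tfrac12(B_0B_1+B_1B_0),\quad J_B\triangleq\tfrac12(B_0B_1-B_1B_0).$$
The 25 products of an element of $\{\mathbf 1,C_0,C_1,S_A,J_A\}$ with an element of $\{\mathbf 1,B_0,B_1,S_B,J_B\}$ form a basis of the space on which $L$ is needed. Set
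$$L(\mathbf 1)=1,\qquad L(B_0)=t,\qquad L(C_0B_0)=L(C_1B_1)=v,$$
$$L(C_1S_B)=-L(S_AB_0)=\tfrac32t,\qquad L(J_AJ_B)=\kappa\triangleq0.964,$$
and let $L$ vanish on the other basis elements. This functional is Hermitian and reproduces $P_{v,t}$.

Let $T_y\triangleq C_y+B_y$ and $K_2\triangleq C_1B_0-C_0B_1$. The almost quantum span has a basis made of two groups, each orthogonal for the form $L(f^\dagger f')$.

- The elements $D_y$ and $T_y$ have squared norms $2-2v=0.02$ and $2+2v=3.98$.
- The elements $\mathbf 1$, $G-2v$, $K_0$, $K_1$, $K_2$ have squared norms $1$, $2+2\kappa-4v^2=0.0076$, $2-2\kappa=0.072$, $0.072$ and $2+2\kappa=3.928$.

The inner products between the groups are $t$ times the following entries.

| | $\mathbf 1$ | $G-2v$ | $K_0$ | $K_1$ | $K_2$ |
|---|---|---|---|---|---|
| $D_0$ | $-1$ | $2v-2$ | $1$ | $0$ | $0$ |
| $T_0$ | $1$ | $1-2v$ | $-2$ | $0$ | $0$ |
| $D_1$ | $0$ | $0$ | $0$ | $1$ | $1$ |
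| $T_1$ | $0$ | $0$ | $0$ | $4$ | $4$ |

After normalization, the Gram matrix is $\begin{pmatrix}\mathbf 1&X\\X^\dagger&\mathbf 1\end{pmatrix}$, where $X$ is a direct sum of two blocks. Their squared Frobenius norms are
$$t^2\left[\frac{1+\frac{0.0004}{0.0076}+\frac1{0.072}}{0.02}+\frac{1+\frac{0.9604}{0.0076}+\frac4{0.072}}{3.98}\right]<794\,t^2$$
and
$$t^2\Big(\frac1{0.02}+\frac{16}{3.98}\Big)\Big(\frac1{0.072}+\frac1{3.928}\Big)<765\,t^2 .$$
Since $t^{-2}>816$, we have $\|X\|<1$, and the Gram matrix is positive definite. ∎

## Appendix C: Proof of Lemma 4

Take a projective realization of $\widetilde P$ with vector $\psi$ and test observables $A_0,A_1,B_0,B_1$.

*Step 1.* We first recall the rigidity of the CHSH test [21] in the form we need. The test correlations give $\langle G\rangle=2$, so (4) yields $C_y\psi=B_y\psi$. Hence $C_0^2\psi=\psi$, which means $(A_0A_1+A_1A_0)\psi=0$. Also,
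$$(B_0B_1+B_1B_0)\psi=(C_1C_0+C_0C_1)\psi=0 .$$

Let $N_A$ and $N_B$ project onto the kernels of these two anticommutators. Each fixes $\psi$, and commutes with its own party's test observables and with all operators of the other party. Compressing to the range of $N_AN_B$ therefore gives a realization of $\widetilde P$ by commuting POVMs, in which each party's test observables are anticommuting Hermitian unitaries.

The space then factors as $\mathbb C^2\otimes\mathbb C^2\otimes\mathcal H'$, with the test observables acting as in the construction of $\widetilde P$. The relations $C_y\psi=B_y\psi$ force $\psi=\Phi\otimes\psi'$.

*Step 2.* Let $E=E_{a|x}$ and $F=F_{b|y}$ be effects for original inputs, with $a,b\ne\perp$. Since $E$ commutes with $B_0$ and $B_1$, it acts trivially on the second qubit.

Let $E_{ij}$ be its blocks on $\mathcal H'$ in a real orthonormal basis $(u_1,u_2)$ of the first qubit, where $\Pi_A=|u_1\rangle\langle u_1|$. Define the blocks $F_{kl}$ in the same way from $\Pi_B$. Since $E$ and $F$ commute, every $E_{ij}$ commutes with every $F_{kl}$.

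By linearity, (7) extends to the projector $\mathbf 1-\Pi_A$ on the second qubit. This gives $\langle\psi'|E_{22}|\psi'\rangle=0$. As $E\ge0$, we obtain $E_{12}\psi'=E_{22}\psi'=0$. Likewise, $F_{12}\psi'=F_{22}\psi'=0$.

Using adjoints and commutation, $\langle\psi'|E_{ij}F_{kl}|\psi'\rangle$ vanishes whenever an index equals $2$. Write $E'_{a|x}\triangleq E_{11}$ and $F'_{b|y}\triangleq F_{11}$. Since $\langle\Phi|\Pi_A\otimes\Pi_B|\Phi\rangle=p/2$, equation (6) becomes
$$\langle E'_{a|x}F'_{b|y}\rangle=pP(a,b|x,y),\qquad\langle E'_{a|x}\rangle=pP(a|x),\qquad\langle F'_{b|y}\rangle=pP(b|y),\tag{9}$$
with expectations taken in $\psi'$.

*Step 3.* Let $\bar E_x\triangleq\sum_{a\ne\perp}E'_{a|x}\le\mathbf 1$ and $\bar F_y\triangleq\sum_{b\ne\perp}F'_{b|y}\le\mathbf 1$. By (9), the positive operators $E'_{a|x}(\mathbf 1-\bar F_y)$ and $(\mathbf 1-\bar E_x)F'_{b|y}$ have zero expectation, so they annihilate $\psi'$. Summing over outcomes gives
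$$\bar E_x\psi'=\bar E_x\bar F_y\psi'=\bar F_y\psi'\qquad\text{for all }x,y .$$
Call this common vector $\chi$. It satisfies
$$\|\chi\|^2=p,\qquad E'_{a|x}\chi=E'_{a|x}\psi',\qquad F'_{b|y}\chi=F'_{b|y}\psi'.$$
In particular, $\bar E_x\chi=\bar F_y\chi=\chi$, and $\langle\chi|E'_{a|x}F'_{b|y}|\chi\rangle=pP(a,b|x,y)$.

Finally, add $\mathbf 1-\bar E_x$ to one effect $E'_{a|x}$ for each $x$, and $\mathbf 1-\bar F_y$ to one effect $F'_{b|y}$ for each $y$. This produces commuting POVMs without changing their action on $\chi$. Together with the unit vector $\chi/\sqrt p$, they realize $P$. ∎
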